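\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TT}{\mathsf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\de}{\delta}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title[The pop-stack orbit formula for ornamentation lattices]{A Short Proof of the Pop-Stack Orbit Formula for Ornamentation Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ajran and Defant found a formula for the largest size of a forward orbit of the pop-stack operator on the ornamentation lattice of a rooted tree. We give a short, self-contained proof of their formula. For the upper bound, we follow two nodes backward in time and count their moves. The proof uses no rank functions, no auxiliary trees, and no general classification of cover relations.
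\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Ornamentation Lattices}
Ornamentation lattices first appeared in Defant and Sack's work on operahedra \cite{DefantSack}. There is one for each rooted tree, and chains give the Tamari lattices. The construction has since been extended to directed graphs by Abram, Bastidas, G\'elinas, Pilaud, and Sack \cite{ABGPS} and to pointed building sets by Sack \cite{Sack}.

Throughout, $\TT$ is a rooted tree with $n\geq 2$ nodes and root $\rt$; a plane embedding will play no role. Write $u\leq v$ if $v$ lies on the path from $u$ to $\rt$. Let $\Delta(v)=\{u\in\TT:u\leq v\}$, and let $\depth(v)$ be the number of edges between $v$ and $\rt$. An \dfn{ornament} at $v$ is a connected subset of $\Delta(v)$ containing $v$. An \dfn{ornamentation} $\de$ assigns to each node $v$ an ornament $\de(v)$ at $v$ in such a way that any two of these ornaments are nested or disjoint. The \dfn{ornamentation lattice} $\OO(\TT)$ consists of all ornamentations, ordered by inclusion at every node. In its least element $\de_{\min}$, all ornaments are singletons.

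\subsection{Pop-Stack Operators}
On any finite lattice, the \dfn{pop-stack operator} $\Pop$ takes an element $x$ to the meet of $x$ and all of its lower covers. It fixes the least element and moves every other element strictly down. Hence the size of the \dfn{forward orbit} $\Orb_\Pop(x)=\{\Pop^t(x):t\geq 0\}$ is one more than the number of iterations that bring $x$ to the bottom.

The largest forward orbit has size $n$ for the weak order on $S_n$, by a theorem of Ungar \cite{Ungar}, and also for the $n$-th Tamari lattice, by a theorem of Defant \cite{DefantMeeting}. Barnard, Defant, and Hanson \cite{BarnardPop} showed that the answer for a Cambrian lattice of a finite irreducible Coxeter group is the Coxeter number. Ajran and Defant \cite{AD} settled the problem for ornamentation lattices.

\subsection{Main Result}
Our purpose is to give a simpler proof of their theorem. We write $\MM_\TT$ for the set of maximal chains of $\TT$, which are the paths from the root to the leaves.

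\begin{theorem}[{\cite[Theorem~1.1]{AD}}]\label{thm:main}
For every rooted tree $\TT$ with at least two nodes,
\[\max_{\de\in\OO(\TT)}|\Orb_\Pop(\de)|=\max_{C\in\MM_\TT}\ \min_{y\in C\setminus\{\rt\}}\bigl(|\Delta(y)|+2\,\depth(y)-1\bigr).\]
\end{theorem}

The only earlier proof we know is the original one. It first classifies the cover relations of $\OO(\TT)$. It then defines a function $f_C$ recursively on each maximal chain, uses these functions to build an enlarged tree $\TT_v^*$ for each node $v$, and takes heights in $\TT_v^*$ as ranks. An induction bounds the ranks that can occur in the image of $\Pop^k$, and a closed form for $f_C$ converts the outcome into the formula above.

We need none of these steps. If a node $u\neq v$ is still in the ornament at $v$ after $t$ iterations, we ask why it survived the last one. The answer is a similar pair one iteration earlier, in which one of the two nodes has moved down. Repeating the question sends both nodes down a single chain $C$, and counting their moves gives the formula directly. In particular, the factor $2$ in front of the depth appears because two nodes are moving.

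Several ingredients are due to Ajran and Defant, although we prove everything that we use. The cut in Lemma~\ref{lem:cut} is their reduction operation \cite[Lemma~2.2]{AD}. Part~(i) of Corollary~\ref{cor:rules} is an iterated form of \cite[Lemma~2.6]{AD}, and the alternative in part~(ii) is implicit in the proof of \cite[Proposition~3.3]{AD}. Our lower bound adapts their nested intervals \cite[Section~3.1]{AD}, which we obtain from a depth-first search. Tracing causes backward in time is a familiar device from last-passage percolation, a subject that Defant and Li \cite{DefantLi} connected with a random version of $\Pop$. Ancestor--descendant pairs are also used in \cite{BCLT} to describe the longest chains of $\OO(\TT)$. The article \cite{AD} contains further theorems, on the images of $\Pop$ and its iterates and on semidistributivity, which we do not revisit.

\subsection{Outline}
Section~\ref{sec:basics} proves the one lemma about $\Pop$ that we require and records two consequences. Section~\ref{sec:orbits} proves the two inequalities that make up Theorem~\ref{thm:main}.

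\section{Basics}\label{sec:basics}

An ornament at $v$ that contains $u$ contains the whole path from $u$ to $v$. It follows that an assignment $\de$ of an ornament to each node is an ornamentation if and only if
\begin{equation}\label{eq:transitive}
u\in\de(v)\quad\Longrightarrow\quad\de(u)\subseteq\de(v),
\end{equation}
which is the definition adopted in \cite{ABGPS}. Indeed, ornaments at incomparable nodes are always disjoint. For $u<v$, the ornaments $\de(u)$ and $\de(v)$ intersect exactly when $u\in\de(v)$, and they are nested exactly when $\de(u)\subseteq\de(v)$. An intersection of ornaments at $v$ is an ornament at $v$, and \eqref{eq:transitive} is preserved by intersections, so meets in $\OO(\TT)$ are computed by intersecting at each node.

\begin{lemma}\label{lem:cut}
Let $\de\in\OO(\TT)$, and let $u<v$ be nodes with $u\in\de(v)$. Suppose that $u\notin\de(y)$ whenever $u<y<v$. Then some node of $\de(v)\cap\Delta(u)$ is missing from $\Pop(\de)(v)$.
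\end{lemma}

\begin{proof}
Obtain $\eta$ from $\de$ by replacing $\de(v)$ with $\de(v)\setminus\Delta(u)$, which is again an ornament at $v$. To verify \eqref{eq:transitive} for $\eta$, we only need to see that $\de(y)$ avoids $\Delta(u)$ for each $y\in\eta(v)\setminus\{v\}$. If it did not, then $y$ would be comparable to $u$, so $u<y<v$, and connectedness would give $u\in\de(y)$. This is excluded by hypothesis.

Thus $\eta$ is an ornamentation with $\eta<\de$. Choose a lower cover $\de'$ of $\de$ with $\eta\leq\de'$. The only way for $\de'$ to differ from $\de$ is for $\de'(v)$ to omit a node of $\de(v)\cap\Delta(u)$. Since $\Pop(\de)\leq\de'$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:rules}
Let $\de\in\OO(\TT)$, and write $\de_j=\Pop^j(\de)$ for $j\geq 0$.
\begin{enumerate}[(i)]
\item If $w$ is a child of $v$ and $w\in\de_j(v)$, then at least $j$ nodes of $\Delta(w)$ lie outside $\de_j(v)$.
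\item If $u<v$ and $u\in\de_{j+1}(v)$, then either $\de_j(v)$ contains a child of $u$, or $u\in\de_j(y)$ for some $y$ with $u<y<v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $\de_0\geq\de_1\geq\cdots$. In (i), no node lies strictly between $w$ and $v$, so Lemma~\ref{lem:cut} shows that each of the first $j$ iterations removes a node of $\Delta(w)$ from the ornament at $v$. In (ii), if the second alternative fails, then Lemma~\ref{lem:cut} gives a node $z\leq u$ in $\de_j(v)\setminus\de_{j+1}(v)$. We have $z\neq u$, so the path from $z$ to $v$, which lies in $\de_j(v)$, passes through a child of $u$.
\end{proof}

\section{Maximum Forward Orbit Sizes}\label{sec:orbits}

Let $M$ be the right-hand side of the formula in Theorem~\ref{thm:main}. Note that $M\geq 2$.

\subsection{The Lower Bound}
Choose a chain $C\in\MM_\TT$ that attains $M$. List the nodes as $x_0,x_1,\ldots,x_{n-1}$ in the order they are first visited by a depth-first search that begins by walking down $C$. Then $C=\{x_0,\ldots,x_\ell\}$ for some $\ell\geq 1$, each non-root node comes after its parent, and each set $\Delta(x_k)$ is a consecutive block of the list beginning with $x_k$. By the choice of $C$,
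\[M\leq|\Delta(x_k)|+2k-1\qquad\text{for }1\leq k\leq\ell.\]

Suppose that $0\leq 2i<m<M$. Taking $k=\ell$ gives $M\leq 2\ell$, so $i<\ell$ and $x_{i+1}$ is a child of $x_i$. Taking $k=i+1$ gives $m-i\leq i+|\Delta(x_{i+1})|$. Hence the node $x_{m-i}$ exists, and
\begin{equation}\label{eq:below}
x_{i+1},\ldots,x_{m-i}\in\Delta(x_{i+1}).
\end{equation}
Since parents precede their children, $\{x_i,\ldots,x_{m-i}\}$ is an ornament at $x_i$. For $0\leq m<M$, define
\[\sigma_m(x_i)=\begin{cases}\{x_i,x_{i+1},\ldots,x_{m-i}\}&\text{if }2i<m;\\ \{x_i\}&\text{otherwise.}\end{cases}\]
The non-singleton ornaments of $\sigma_m$ are nested, so $\sigma_m\in\OO(\TT)$.

\begin{proposition}\label{prop:lower}
For $1\leq m<M$, we have $\Pop(\sigma_m)=\sigma_{m-1}$.
\end{proposition}

\begin{proof}
For each $i$ with $0\leq 2i<m$, obtain $\eta_i$ from $\sigma_m$ by deleting $x_{m-i}$ from the ornament at $x_i$, which thereby becomes $\sigma_{m-1}(x_i)$. The non-singleton ornaments remain nested and only one node was deleted, so $\eta_i$ is a lower cover of $\sigma_m$. The meet of the $\eta_i$ is $\sigma_{m-1}$. It therefore suffices to show that every $\eta<\sigma_m$ satisfies $\eta\leq\eta_i$ for some $i$.

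Take the largest $i$ with $\eta(x_i)\neq\sigma_m(x_i)$; then $2i<m$. If $\eta(x_i)$ contained $x_{m-i}$, it would contain $x_{i+1}$ by \eqref{eq:below}, and so it would contain $\eta(x_{i+1})=\sigma_m(x_{i+1})$ by \eqref{eq:transitive}. It would then contain all of
\[\{x_i\}\cup\sigma_m(x_{i+1})\cup\{x_{m-i}\}=\sigma_m(x_i),\]
contrary to the choice of $i$. Hence $x_{m-i}\notin\eta(x_i)$, which means that $\eta\leq\eta_i$.
\end{proof}

The forward orbit of $\sigma_{M-1}$ is thus $\{\sigma_{M-1},\ldots,\sigma_1,\sigma_0=\de_{\min}\}$. It has $M$ elements because $|\sigma_m(\rt)|=m+1$.

\begin{example}
Let $\TT$ consist of a chain $x_0>x_1>x_2$ together with four leaves $x_3,x_4,x_5,x_6$ attached to $x_2$. Then $M=\min\{7,8,6\}=6$. The table lists the indices of the nodes in the ornaments at $x_0,x_1,x_2$ along the orbit.
\[\begin{array}{c|llllll}
 &\sigma_5&\sigma_4&\sigma_3&\sigma_2&\sigma_1&\sigma_0\\ \hline
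x_0&012345&01234&0123&012&01&0\\
x_1&1234&123&12&1&1&1\\
x_2&23&2&2&2&2&2
\end{array}\]
\end{example}

\subsection{The Upper Bound}
We now show that a long orbit produces a chain along which all the subtrees are large.

\begin{proposition}\label{prop:upper}
Let $\de\in\OO(\TT)$ and $t\geq 0$. If $\Pop^t(\de)\neq\de_{\min}$, then there is a chain $C\in\MM_\TT$ such that
\[t+2\leq|\Delta(y)|+2\,\depth(y)-1\qquad\text{for all }y\in C\setminus\{\rt\}.\]
\end{proposition}

\begin{proof}
Write $\de_j=\Pop^j(\de)$, and choose nodes $u_t<v_t$ with $u_t\in\de_t(v_t)$. Applying Corollary~\ref{cor:rules}(ii) for $j=t-1,\ldots,0$ in turn, we obtain nodes $u_j<v_j$ with $u_j\in\de_j(v_j)$. Each step from time $j+1$ to time $j$ is of one of two kinds:
\begin{itemize}
\item a \dfn{$u$-step}, in which $u_j$ is a child of $u_{j+1}$ and $v_j=v_{j+1}$;
\item a \dfn{$v$-step}, in which $u_j=u_{j+1}$ and $v_j<v_{j+1}$.
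\end{itemize}
Let $C$ be any maximal chain through $u_0$. It contains all the nodes $u_j$ and $v_j$, since they lie weakly above $u_0$.

Fix $y\in C\setminus\{\rt\}$, and put $d=\depth(y)$. Let $s$ be the largest index with $\depth(v_s)\geq d-1$, or let $s=0$ if there is no such index. Put $e=\depth(u_s)$. We bound $t-s$ and $s$ separately.

Among the steps from time $t$ to time $s$, the number of $u$-steps is $e-\depth(u_t)\leq e-1$. The $v$-steps among them start from distinct depths in $\{0,\ldots,d-2\}$, so there are at most $d-1$ of these. Therefore
\begin{equation}\label{eq:late}
t-s\leq(e-1)+(d-1).
\end{equation}

Next, let $P=\{z\in C:d\leq\depth(z)\leq e\}$, a subset of $\Delta(y)$ with at least $e-d+1$ elements. We claim that $\Delta(y)$ has at least $s$ nodes outside $P$. This is trivial if $s=0$. If $s>0$, then $\depth(v_s)\geq d-1$, so the child $w$ of $v_s$ in $C$ satisfies $u_s\leq w\leq y$. The set $P\cap\Delta(w)$ is the path from $u_s$ to $w$, which lies inside $\de_s(v_s)$. By Corollary~\ref{cor:rules}(i), at least $s$ nodes of $\Delta(w)\subseteq\Delta(y)$ lie outside $\de_s(v_s)$, and hence outside $P$. This proves the claim, so
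\begin{equation}\label{eq:early}
s\leq|\Delta(y)|-(e-d+1).
\end{equation}
Adding \eqref{eq:late} and \eqref{eq:early} gives $t\leq|\Delta(y)|+2d-3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The orbit of $\de_{\min}$ has size $1$. For any other $\de$, let $t$ be the largest integer with $\Pop^t(\de)\neq\de_{\min}$. Then $|\Orb_\Pop(\de)|=t+2\leq M$ by Proposition~\ref{prop:upper}. By Proposition~\ref{prop:lower}, equality holds for $\de=\sigma_{M-1}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABGPS}
A. Abram, J. Bastidas, F. G\'elinas, V. Pilaud, and A. Sack. Ornamentation lattices and intreeval hypergraphic lattices. \emph{Preprint}: arXiv:2508.01606.

\bibitem{AD}
K. Ajran and C. Defant. The pop-stack operator on ornamentation lattices. \emph{Preprint}: arXiv:2501.10311. Statement numbers refer to the version of January 2025.

\bibitem{BCLT}
M.-C. Bach, H. Cho, X. Lu, and L. Todorovic. Chains of maximum length in ornamentation lattices. \emph{Preprint}: arXiv:2611.39188.

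\bibitem{BarnardPop}
E. Barnard, C. Defant, and E. J. Hanson. Pop-stack operators for torsion classes and Cambrian lattices. \emph{Preprint}: arXiv:2312.03959.

\bibitem{DefantMeeting}
C. Defant. Meeting covered elements in $\nu$-Tamari lattices. \emph{Adv. Appl. Math.}, {\bf 134} (2022).

\bibitem{DefantLi}
C. Defant and R. Li. Ungarian Markov chains. arXiv:2301.08206.

\bibitem{DefantSack}
C. Defant and A. Sack. Operahedron lattices. \emph{Preprint}: arXiv:2402.12717.

\bibitem{Sack}
A. Sack. Lattices from pointed building sets: generalized ornamentation lattices. \emph{Preprint}: arXiv:2602.06004.

\bibitem{Ungar}
P. Ungar. $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\end{thebibliography}
\end{document}
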